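# Degrees of Lookahead in Visibly Pushdown Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study infinite games in which the output player may postpone her moves and the winning condition is given by a visibly pushdown automaton. If the output player controls the stack, such games are known to be undecidable and to require non-elementary lookahead. We settle the case in which the input drives the stack, open since 2011. Solvability by a continuous strategy is decidable, and 3ExpTime-complete for deterministic automata. Every continuous solution can be replaced by one whose lookahead is linear in the current stack height. Solvability with constant lookahead is a stronger property, and we show that it is decidable as well. Between constant and linear lookahead there are infinitely many degrees: the lookahead needed at time $n$ can have order $n^{1/k}$ for any $k$, or order $\log n$, or be unbounded but arbitrarily slowly growing.

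## 1. Introduction

Church's synthesis problem asks for a device that turns an input stream into an output stream so that the pair satisfies a given specification. It can be read as an infinite game between an input player, Player I, and an output player, Player O. Büchi and Landweber solved this game for regular specifications [2]. Their theorem was later extended to deterministic pushdown specifications [13] and to visibly pushdown specifications [12], which describe the calls and returns of recursive programs.

A second extension lets Player O postpone her moves, and so look ahead on the input. Her strategies then correspond to the continuous operators from input streams to output streams. The present paper combines the two extensions. We consider visibly pushdown specifications in which the input letter determines whether the automaton pushes or pops. The output may influence both the state and the symbols written on the stack.

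This setting describes a buffered component that annotates a nested stream, such as a program trace or a structured document. It also has a logical description: the specifications are exactly those definable in monadic second-order logic (MSO) over the input word with its matching relation [1].

Our main result is that solvability by a continuous operator is decidable for this class, and that linear lookahead always suffices. For deterministic automata the problem is 3ExpTime-complete. We also decide whether a buffer of constant size is enough. Finally, we exhibit specifications whose necessary lookahead has order $n^{1/k}$ or $\log n$.

For regular specifications, Hosch and Landweber decided solvability with constant lookahead [8]. Holtmann, Kaiser and Thomas showed that continuous solutions can always be reduced to constant lookahead [7], and Klein and Zimmermann proved the problem ExpTime-complete [9]. For pushdown specifications the known results are negative. Fridman, Löding and Zimmermann proved undecidability and non-elementary lower bounds on the lookahead, already for visibly one-counter conditions [5]. In their constructions Player O controls the stack. They left open what happens when Player I controls it, and the conclusion of [7] also points to the open problems for visibly pushdown conditions.

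Two related lines of work concern different questions. Zimmermann studied conditions in WMSO+U, where the growth rate of an unbounded lookahead turns out to be irrelevant [14]. Kuske, Winter and Zimmermann decide, for an input-controlled stack, whether every input has some correct output, without requiring continuity [11].

Our proof uses the blocks of [7], moves that summarize the lookahead as in [9], and Walukiewicz's idea of attaching claims to stack symbols [13]. These do not combine directly. When a symbol is popped, the current state has not been chosen yet, and Player I can even pop symbols that Player O has not determined. The new point is that Player O needs to commit only in front of long stretches of input that do not dig into the stack. Then, whenever a committed symbol is popped, all her open choices are summarized by one set of states. This leads to two nested finite games.

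Sections 2 and 3 introduce notation and games with delay. Sections 4 and 5 define the two finite games, and Section 6 proves the main result. Section 7 treats constant lookahead. Section 8 contains the lower bounds, and Section 9 lists what remains open.

## 2. Preliminaries

For a word $\alpha=\alpha_0\alpha_1\cdots$, *position* $i$ is the point just before $\alpha_i$, and $\alpha[i,j)=\alpha_i\cdots\alpha_{j-1}$.

The input alphabet $\Sigma_I$ is partitioned into *calls*, *returns* and *internal letters*, and not all letters are returns. Calls and returns are matched like brackets. An unmatched call is *pending*. The *height* of a finite word is its number of calls minus its number of returns. A word is called

- *ascending* if no prefix has negative height;
- *balanced* if it is finite, ascending and of height $0$;
- *prime* if it is an internal letter, or has the form $awr$ with $a$ a call, $w$ balanced and $r$ a return;
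- a *drop* if it has the form $wr$ with $w$ balanced and $r$ a return.

A word that is not ascending has a unique prefix that is a drop. A *piece* is a finite word that is ascending or a drop.

Every ascending word is uniquely a product of primes and pending calls, its *factors*. Its *steps* are the positions between factors, including the first position and, for a finite word, the last. Equivalently, a step is a position from which the rest of the word is ascending. The factorization of a product of ascending words is the product of their factorizations.

Let $\Sigma_O$ be a finite non-empty output alphabet. A *deterministic visibly pushdown automaton* (DVPA) $\mathcal A=(Q,q_0,\Gamma,\delta,c)$ reads pairs $(a,b)\in\Sigma_I\times\Sigma_O$, starting with the empty stack.

- If $a$ is a call, $\delta(q,a,b)\in Q\times\Gamma$ gives the next state and the symbol pushed.
- If $a$ is internal, $\delta(q,a,b)$ is the next state.
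- If $a$ is a return, the top symbol $\gamma$ is popped and $\delta(q,a,b,\gamma)$ is the next state.

The coloring $c$ maps $Q$ to $C=\{0,\dots,m\}$, with $m$ even. A pair $(\alpha,\beta)$ of infinite words, with $\alpha$ ascending, belongs to $L(\mathcal A)$ if the largest color seen at infinitely many steps of $\alpha$ is even.

This is the *stair parity* condition. Every nondeterministic Büchi visibly pushdown automaton can be converted into an equivalent DVPA of exponential size [12]. A deterministic automaton with an ordinary parity condition becomes a DVPA of polynomial size by recording the largest color inside each prime.

**Remark 2.1.** One usually also permits returns on the empty stack. To cover them, give each return an internal copy, to be used exactly when the stack is empty, and accept if Player I breaks this convention. Neither solvability nor lookahead is affected. We therefore consider only ascending inputs.

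We use finite max-parity games with colors on edges. Uncolored edges have color $0$, and a player who cannot move loses. Each player has a positional strategy that wins from his or her whole winning region, and a game with $N$ vertices is solvable in time $N^{O(m+1)}$ [6]. Exponential bounds always refer to the size of $\mathcal A$.

## 3. Operators and Games with Delay

An *operator* $\lambda$ maps ascending infinite inputs to infinite outputs. It is a *solution* of $L$ if $(\alpha,\lambda(\alpha))\in L$ for every $\alpha$.

Let $g:\mathbb N\to\mathbb N$ be non-decreasing. We say that $\lambda$ has *lookahead* $g$ if $\lambda(\alpha)_i$ depends only on $\alpha_0\cdots\alpha_{i+g(i)}$. Such solutions are the winning strategies of Player O in the game where Player I must stay $g(i)$ letters ahead of her.

The ascending infinite words form a compact space. Hence $\lambda$ is continuous if and only if it has lookahead $g$ for some $g$. If $L$ has such a solution, it is *solvable with finite lookahead*.

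**Example 3.1.** Let $a$ be a call, $r$ a return, and let $?,0,1$ be internal. A *test of size $h$* is a subword $?\,r^h\,b$ with $b\in\{0,1\}$. Player O *passes* it if her output at $?$ equals $b$.

Suppose $?$ has index $i$ and the lookahead is $g$. If $h<g(i)$, she can pass. If $h\ge g(i)$, Player I can make her fail.

Let Player I win exactly if the input begins with $a^h\,?\,r^h\,b$ and Player O fails this test. This specification is solvable with lookahead $i+1$, but not with constant lookahead. An example of this kind appears in [5].

In the next three sections we prove our main result (Theorem 6.4): *It is decidable whether $L(\mathcal A)$ is solvable with finite lookahead. If it is, then a lookahead of $K(H+K+2)$ letters suffices, where $H$ is the current stack height and $K$ is triply exponential.*

## 4. The Phase Game

Our first game describes a period in which Player I pops no symbol to which Player O has already committed.

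### 4.1. Claims and options

For balanced $w$, let $\rho(w)$ be the set of pairs $(p,q)$ such that $\mathcal A$ can move from $p$ to $q$ on input $w$ with some output. Let $M$ be the set of these relations. For $P\subseteq Q$, write $P\cdot w$ for the image of $P$ under $\rho(w)$, and put
$$P\cdot(r,\gamma)=\{\delta(p,r,b,\gamma)\mid p\in P,\ b\in\Sigma_O\}.$$

A *claim* $\kappa$ is a set of pairs $(P,r)$, where $\emptyset\ne P\subseteq Q$ and $r$ is a return. Attached to a stack symbol, it lists the situations in which Player O accepts that this symbol is popped: the return is $r$, and she is still free to choose the current state from $P$. The claim $\kappa_\top$ contains all pairs.

An *entry* is a pair $(\kappa,P)$ with $\emptyset\neq P\subseteq Q$. It describes the situation just after such a pop, with $\kappa$ the claim of the new top symbol. Let $V$ be the set of entries and $v_0=(\kappa_\top,\{q_0\})$. An *exit* is an element of $V\times C$.

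An *option* is a quadruple $(q,\kappa,k,l)$ of a state, a claim and two colors. The color $k$ will be the largest one in the current phase, and $l$ the largest one in the current piece. There are doubly exponentially many entries and options.

Fix a set $Z$ of exits. We define a nondeterministic automaton $\mathcal N_Z$ whose states are the options and which reads factors. Write $\vee$ for the maximum.

- On a prime $w$, it moves from $(q,\kappa,k,l)$ to $(q',\kappa,k\vee c(q'),l\vee c(q'))$ for any $(q,q')\in\rho(w)$.
- On a call $a$, it chooses $b\in\Sigma_O$. With $\delta(q,a,b)=(q',\gamma)$, it moves from $(q,\kappa,k,l)$ to $(q',\kappa',k\vee c(q'),l\vee c(q'))$, where
$$\kappa'=\big\{(P,r)\ \big|\ \big((\kappa,\,P\cdot(r,\gamma)),\,k\big)\in Z\big\}.\tag{1}$$

A *source* is an entry or an option. Each source has a claim, a *state set* and a *start set*.

- The entry $(\kappa,P)$ has state set $P$ and start set $\{(p,\kappa,c(p),c(p))\mid p\in P\}$.
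- The option $(q,\kappa,k,l)$ has state set $\{q\}$ and start set $\{(q,\kappa,k,c(q))\}$.

Let $s$ be a source with claim $\kappa$ and state set $P$, and let $y$ be a piece. The *outcome* $\mathrm{out}_Z(s,y)$ is defined as follows.

- If $y$ is ascending, it is the set of options that $\mathcal N_Z$ reaches from the start set of $s$ on the factors of $y$.
- If $y=wr$ is a drop, it is $\top$ if $(P\cdot w,r)\in\kappa$, and $\bot$ otherwise.

Let $\Omega$ consist of $\top$, $\bot$ and the non-empty sets of options.

### 4.2. The game

Let $S$ be a non-empty set of options and $f:S\to\Omega$. Let $E(f)$ be the set of finite ascending words $e$ with the following property:

> for every $o\in S$ there is a word $x$ such that $ex$ is a piece and $\mathrm{out}_Z(o,ex)=f(o)$.

Here $e$ is the lookahead shown before Player O commits to an option. The continuation $x$ may depend on her choice, and may pop calls of $e$.

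The *phase game* $\mathcal G_Z$ is played on $\Omega$. Player O wins at $\top$ and Player I wins at $\bot$. At a set $S$, Player I picks $f:S\to\Omega$ such that $E(f)$ is infinite. Player O then picks $o=(q,\kappa,k,l)\in S$. This move has color $l$ and leads to $f(o)$.

**Lemma 4.1.** *There is a triply exponential number $K$, independent of $Z$ and $f$, such that $E(f)$ is infinite whenever it contains a word of length at least $K$. Whether $E(f)$ is infinite can be decided in triply exponential time.*

*Proof.* The relation of a prime $awr$ depends only on $a$, $R=\rho(w)$ and $r$. Denote it by $[a,R,r]$. The set $M$ is computed by closing the identity and the relations of internal letters under this operation and composition.

Let $\Delta$ consist of the calls and the relations of primes. For ascending $e$, let $\hat e\in\Delta^*$ list the factors of $e$, with each prime replaced by its relation. We may regard $\mathcal N_Z$ as an automaton over $\Delta$.

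Define an automaton $\mathcal B$ over $\Delta$ with state set $M$, all states being final. It moves from $R$ to $R_1$

- on a relation $R_0$, if $R=R_0R_1$;
- on a call $a$, if $R=[a,R_1,r]R_2$ for some return $r$ and some $R_2\in M$.

By induction on $|\hat e|$, it accepts $\hat e$ from $R$ if and only if some balanced word $ex$ has relation $R$.

Fix $o\in S$. We construct a nondeterministic automaton accepting those $\hat e$ for which some piece $ex$ has outcome $f(o)$ from $o$.

If $f(o)\in\{\top,\bot\}$, start $\mathcal B$ in any relation that, followed by some return, gives this outcome.

If $f(o)$ is a set, run the subset automaton of $\mathcal N_Z$ from the start set of $o$, and make a subset final if $f(o)$ is reachable from it. This covers ascending continuations $x$. Any other continuation matches some pending calls of $e$, and the first of these opens a prime of $ex$. So from a subset $T$, on a call $a$, we also allow a jump to state $R$ of $\mathcal B$. The jump is allowed if, for some $r$, the set $f(o)$ is reachable from the successor of $T$ under $[a,R,r]$.

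The product of these automata over all $o\in S$ accepts $\hat e$ if and only if $e\in E(f)$. It has doubly exponentially many components of triply exponential size. So its size has a triply exponential bound $N$.

The primes with a given relation are generated by a context-free grammar with $O(|M|)$ nonterminals and right-hand sides of length at most three. We can therefore test which relations belong to infinitely many primes. By pumping, there is a doubly exponential $\ell$ such that the relation of every prime longer than $\ell$ does.

Now $E(f)$ is infinite if and only if the product accepts infinitely many words, or accepts a word containing such a relation. Put $K=N\ell$. A word of length at least $K$ has at least $N$ factors or a prime factor longer than $\ell$. Both assertions follow. ∎

## 5. The Claim Game

A set $Z$ of exits is *safe* for an entry $v$ if, for every piece $y$, Player O wins $\mathcal G_Z$ from $\mathrm{out}_Z(v,y)$.

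The *claim game* $\mathcal H$ is played on $V$ and starts at $v_0$. At $v$, Player O picks a set $Z$ that is safe for $v$. Player I then picks an exit $(v',k)\in Z$. This move has color $k$ and leads to $v'$.

**Lemma 5.1.** *The winner of $\mathcal H$ can be computed in triply exponential time.*

*Proof.* There are triply exponentially many sets $Z$, outcomes, and functions $f$. By Lemma 4.1, all games $\mathcal G_Z$ can be constructed and solved within the stated time. The outcomes of ascending pieces from $v$ are the reachable states of a subset automaton. The outcomes of drops are found by inspecting $M$. So safety can be tested, and $\mathcal H$ is a parity game of triply exponential size with colors in $C$. ∎

## 6. Connecting the Delay Game and the Claim Game

Both directions of the equivalence use the same decomposition of a play.

### 6.1. Decomposing a play

Fix a map $v\mapsto Z_v$ from entries to sets of exits, a play $(\alpha,\beta)$, and positions $t_0<t_1<\cdots$, called *cuts*. The cuts are the points up to which Player O has committed.

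A call is *registered* if it is on the stack at some cut. A *break* is position $0$, or a position directly after a return that matches a registered call. A *phase* runs from a break up to, but excluding, the next break. It is infinite if there is no next break.

Cuts and breaks divide $\alpha$ into *segments*. A position that is both is treated as a break followed, after an empty segment, by a cut.

At every cut and every break, all calls on the stack are registered. No segment contains both a registered call and its return, since a segment has no cut in its interior. It follows that *a segment ending in a cut is ascending, and a segment ending in a break is a drop*.

Going along $\alpha$, we attach an entry to each break, an option to each cut, and a claim to each registered call. Position $0$ gets $v_0$. Let $y$ be a segment, let $s$ be the source attached to its start, and let $v$ be the entry of the current phase.

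**(a) $y$ ends in a cut.** The run of $\mathcal A$ on $y$ induces a run of $\mathcal N_{Z_v}$ from the start set of $s$. Attach its last option to the cut. This option belongs to $\mathrm{out}_{Z_v}(s,y)$. Each pending call of $y$ gets the claim $\kappa'$ from (1). With the call we also remember $v$ and the values $\kappa,\gamma,k$ used in (1).

**(b) $y=wr$ is a drop.** Let $P$ be the state set of $s$. Let $v',\kappa,\gamma,k$ be remembered with the call matched by $r$. Attach the entry $v''=(\kappa,\,P\cdot w\cdot(r,\gamma))$ to the break. We call $(v'',k)$ the *exit leading to* the new phase. The phase in which the matched call was read, whose entry is $v'$, is the *parent* of the new phase.

Two invariants follow by induction.

- **(I1)** The claim of the attached source is the claim of the topmost call on the stack, or $\kappa_\top$ if the stack is empty.
- **(I2)** The state set at a break consists of all states that $\mathcal A$ can reach there if $\beta$ is kept up to the last earlier cut and is arbitrary afterwards. In particular it contains the actual state, as (a) requires.

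The entry at a break thus depends on the output only up to the last earlier cut. By (I1) and (1), in case (b) we have
$$\mathrm{out}_{Z_v}(s,y)=\top\iff (v'',k)\in Z_{v'}.\tag{2}$$

The construction also gives the following fact.

> **(3)** Let $\varphi$ be the parent of $\varphi'$. The input from the start of $\varphi$ to the start of $\varphi'$ has the form $yp$. Here $y$ is an ascending initial part of $\varphi$, and $p$ is the prime closed just before $\varphi'$. The color of the exit leading to $\varphi'$ is the largest color at the steps of $y$.

**Lemma 6.1.** *Let $j$ be the largest color seen at infinitely many steps of $\alpha$. One of the following holds.*

1. *There is a last phase, and $j$ is the largest value that occurs infinitely often as the $l$-component of the options at its cuts.*
2. *There is an infinite sequence of phases $\varphi_0,\varphi_1,\dots$, starting with the first phase, in which each is the parent of the next. Moreover, $j$ is the largest color that occurs infinitely often in the exits leading to them.*

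*Proof.* If there is a last phase, all its segments are ascending. From its start on, the steps of $\alpha$ are therefore the steps of these segments. Each $l$-component is the largest color at the steps of the segment just ended.

Otherwise every phase is finite, and hence is the parent of finitely many phases. König's Lemma gives an infinite branch $\varphi_0,\varphi_1,\dots$. By (3), $\alpha=y_0p_0y_1p_1\cdots$ with $y_i$ ascending and $p_i$ prime. The steps of $\alpha$ are exactly the steps of the $y_i$, and the assertion follows from (3). ∎

### 6.2. Transferring strategies

**Proposition 6.2.** *If Player I wins $\mathcal H$, then $L(\mathcal A)$ has no continuous solution.*

*Proof.* Fix positional winning strategies for Player I in $\mathcal H$ and in the phase games. For $v$ in his winning region, let $X_v$ be the set of exits that he picks in response to sets safe for $v$. Let $Z_v$ be the complement of $X_v$.

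The set $Z_v$ is not safe for $v$, since otherwise his response to it would lie in both $X_v$ and $Z_v$. So there is a piece $y_v$ such that he wins $\mathcal G_{Z_v}$ from $\mathrm{out}_{Z_v}(v,y_v)$.

Let $\lambda$ have lookahead $g$. We construct $\alpha$ and its cuts, with $\beta=\lambda(\alpha)$. At a break with entry $v$, append $y_v$. Whenever an appended piece is ascending, place a cut at its end.

Suppose we reach a cut $t$ with outcome $S$ in Player I's winning region of $\mathcal G_{Z_v}$. His strategy picks some $f$. Append a word $e\in E(f)$ of length greater than $g(t)$. Now $\beta[0,t)$ is determined, and so is the option $o\in S$ attached to $t$. Complete $e$ to a piece $ex$ with $\mathrm{out}_{Z_v}(o,ex)=f(o)$. This outcome again lies in his winning region.

Whenever an appended piece is a drop, its outcome must be $\bot$. The current claim is then not $\kappa_\top$, so by (I1) the stack was not empty. Thus the input remains ascending and we have reached a break. By (2), the new exit belongs to $X_{v'}$, where $v'$ is the entry of the parent. Its entry lies in Player I's winning region of $\mathcal H$, and the construction continues.

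Each drop removes a registered call, so infinitely many cuts are placed. In case 1 of Lemma 6.1, the last phase yields a play of a phase game consistent with Player I's strategy. In case 2, the branch yields such a play of $\mathcal H$. Either way $j$ is odd, and $(\alpha,\lambda(\alpha))\notin L(\mathcal A)$. ∎

**Proposition 6.3.** *If Player O wins $\mathcal H$, then $L(\mathcal A)$ has a computable solution whose output at index $i$ depends only on $\alpha[0,\,i+K(H_i+K+2))$, where $H_i$ is the height of $\alpha[0,i)$.*

*Proof.* Fix positional winning strategies for Player O in $\mathcal H$ and in the phase games. Let $Z_v$ be her move at $v$. Call a pair $(o,\omega)$ *allowed* at $S$ in $\mathcal G_Z$ if her strategy answers some legal move $f$ at $S$ by $o$, and $f(o)=\omega$.

> **Claim.** Let $S$ be in her winning region of $\mathcal G_Z$, and let $e$ be ascending of length $K$. Then there is $o\in S$ such that $(o,\mathrm{out}_Z(o,ex))$ is allowed at $S$ for every piece $ex$.

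If not, choose a counterexample $x_o$ for each $o\in S$ and put $f(o)=\mathrm{out}_Z(o,ex_o)$. Then $e\in E(f)$, so $f$ is legal by Lemma 4.1. Her answer $o$ to $f$ contradicts the choice of $x_o$. This proves the claim.

*The cuts.* Call $t$ *good* if $\alpha[t,t+K)$ is ascending. If $t$ is not good, the height falls by one within the next $K$ letters. Hence, if the height at $\tau$ is $H$, there is a good position in $[\tau,\tau+KH]$. Let $t_0$ be the first good position, and let $t_{n+1}$ be the first good position at or after $t_n+K$.

*The strategy.* After reading $\alpha[0,t_n+K)$, Player O produces the output up to $t_n$. She knows all breaks up to $t_n$, the entry $v$ of the current phase, and the source $s$ of the segment $y$ ending in $t_n$. We maintain that $S=\mathrm{out}_{Z_v}(s,y)$ lies in her winning region of $\mathcal G_{Z_v}$.

She applies the claim to $S$ and $e=\alpha[t_n,t_n+K)$, obtaining $o\in S$. She then chooses the output since the previous cut so that $o$ becomes the option attached to $t_n$. This is possible by (I2) and the definition of $\mathcal N_{Z_v}$.

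To check the invariant, consider any segment. If it starts at a break, its outcome is winning for her because $Z_v$ is safe. If it starts at a cut, it begins with the word $e$ used there, so its outcome is winning by the claim. In particular every drop has outcome $\top$. By (2), every exit lies in the set $Z_{v'}$ chosen at the entry of the parent. Thus all entries lie in her winning region of $\mathcal H$.

The cuts of each phase therefore follow her strategy in its phase game, and each branch of phases follows her strategy in $\mathcal H$. By Lemma 6.1, the play is accepted.

*The lookahead.* Let $t_n$ be the first cut after $i$. Put $\tau=\max(i,t_{n-1}+K)$, or $\tau=i$ if $n=0$. Then $t_n$ is the first good position at or after $\tau$. Also $\tau\le i+K$, and the height at $\tau$ is at most $H_i+K$. Hence $t_n+K\le i+K(H_i+K+2)$. ∎

Since $\mathcal H$ is determined, we obtain our main result.

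**Theorem 6.4.** *For a DVPA $\mathcal A$, the following are equivalent.*

1. *$L(\mathcal A)$ has a continuous solution.*
2. *Player O wins $\mathcal H$.*
3. *$L(\mathcal A)$ has a computable solution that looks at most $K(H+K+2)$ letters ahead when the stack height is $H$.*
4. *$L(\mathcal A)$ is solvable with lookahead $O(n)$.*

If there are no calls, item 3 gives constant lookahead. This recovers the collapse proved in [7].

**Corollary 6.5.** *Solvability with finite lookahead is in 3ExpTime for DVPAs and in 4ExpTime for nondeterministic Büchi visibly pushdown automata. It is decidable for MSO specifications over nested input words.*

## 7. Constant Lookahead

By Example 3.1, constant lookahead needs separate treatment. We reduce it to finite lookahead for a modified specification, in which Player O marks stack symbols at finite distances. The idea of turning finite distances into bounded ones comes from the alternating-color technique of [10]. For this we need one more property of the strategy from Proposition 6.3.

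**Lemma 7.1.** *There is a triply exponential $G$ such that every play produced by that strategy has the following property. Let $j$ be odd, and consider a stretch of consecutive steps of a prefix $\alpha[0,\tau)$ that carry only colors at most $j$. Then fewer than $G$ of these steps directly follow a pending call and have color $j$.*

*Proof.* Let $N$ bound the number of vertices of $\mathcal H$ and of each phase game. Consider a path in Player O's winning region that follows her positional strategy and has colors at most $j$. It has at most $N$ edges of color $j$, since otherwise it contains a cycle whose largest color is $j$.

Apply (3) to the phase containing $\tau$ and its ancestors. This gives $\alpha[0,\tau)=y_0p_0\cdots y_{n-1}p_{n-1}y_n$. Among the $y_i$ meeting the stretch, all but the first and last lie inside it and give such a path in $\mathcal H$. So at most $N+2$ of the $y_i$ contain a step of color $j$ from the stretch.

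Each $y_i$ consists of segments, the last possibly incomplete. The same argument in the phase game shows that at most $N+2$ of them contain such a step.

Finally, an ascending part of a segment has at most $2K$ pending calls. Indeed, at most $K$ of them lie within $K$ letters of the preceding cut. The first remaining one begins an ascending subword, which has length less than $K$ because it does not start at a good position. So $G=2K(N+2)^2+1$ suffices. ∎

We now define a DVPA $\mathcal A'$. Its input letters are the *plain* letters of $\Sigma_I$, barred copies of the same types, and two internal letters $\square,\blacksquare$. A *silent block* is a word $\bar z\,\square^j\,\blacksquare$, where $z$ is a non-empty product of drops and $j\ge0$. Player I must play a sequence of plain letters and silent blocks. Removing bars and deleting $\square,\blacksquare$ gives the *erased* input.

An output letter consists of a letter of $\Sigma_O$, a marking bit and a state of $\mathcal A$. The automaton $\mathcal A'$ behaves as follows.

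- On plain letters it simulates $\mathcal A$. At a call it also pushes the marking bit.
- On a silent block it ignores the output up to $\blacksquare$, and computes the set of states that $\mathcal A$ can reach on $z$. At $\blacksquare$, Player O must name one of them, and the simulation resumes there. Otherwise it enters a rejecting sink.
- It enters an accepting sink if Player I violates the format, or if $z$ pops fewer than two marked calls. A silent block that never ends is also accepted.
- Any other play is accepted if and only if the simulated run is accepting and, in case there are infinitely many pending calls, infinitely many of them are marked.

The reachable sets are computed by the summary construction of [1], so $\mathcal A'$ has exponential size.

We choose the colors as follows. States inside a silent block, before $\blacksquare$, have color $0$. The state after an unmarked plain call has color $m+1$. The state after a marked plain call has color $m+2+\mu$. Here $\mu$ is the largest color of $\mathcal A$ at the steps of the erased prefix since the previous marked call on the stack, or since the beginning if there is none. This value is maintained by saving it at calls. All other states outside the sinks keep their color from $\mathcal A$. These colors express the stated acceptance condition.

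**Proposition 7.2.** *$L(\mathcal A)$ is solvable with constant lookahead if and only if $L(\mathcal A')$ is solvable with finite lookahead.*

*Proof.* Let $\lambda$ solve $L(\mathcal A)$ with constant lookahead $d\ge1$. For $\mathcal A'$, Player O marks the calls that raise the height to a multiple of $d$, and follows $\lambda$ on the erased input.

A legal silent block now has $|z|>d$. So, unless Player I violates the rules, none of the $d$ letters following a plain letter or a $\blacksquare$ is $\square$ or $\blacksquare$. These letters suffice to compute the required output letter or state. She can recognize violations from the input alone, and once she sees one ahead she merely avoids the rejecting sink. This strategy is continuous and winning.

Conversely, suppose $L(\mathcal A')$ is solvable. Take the strategy of Proposition 6.3 for $\mathcal A'$, with its constants $K$ and $G$. At the start of a silent block, if no sink has been entered, any $G$ consecutive calls on the stack include a marked one. This is Lemma 7.1 with $j=m+1$.

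Put $D=2GK$. Player O translates her input $\alpha$ into an input for $\mathcal A'$, one *chunk* at a time. Suppose she has reached position $\tau$.

- If $[\tau,\tau+D]$ contains a good position, she takes the first one, $t$, and copies $\alpha[\tau,t+K)$ as plain letters.
- Otherwise $\alpha[\tau,\tau+D)$ begins with a product $z$ of $2G$ drops. She translates $z$ into $\bar z\,\square^K\,\blacksquare$.

Every such silent block pops two marked calls. By induction, the accepting sink is never entered. Since the strategy wins, the simulated run of $\mathcal A$ is accepting. She copies its outputs on plain letters. On each $z$ she chooses an output leading to the state named at $\blacksquare$.

Every chunk ends with an ascending word of length $K$. By the definition of the cuts, the output on a chunk is therefore determined by the end of the second following chunk. Each chunk consumes at most $D+K$ letters of $\alpha$ and is determined by the next $D+K$ letters. So lookahead $3(D+K)$ suffices. ∎

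**Theorem 7.3.** *Solvability of $L(\mathcal A)$ with constant lookahead is decidable in 4ExpTime. If some constant suffices, then a four-fold exponential one does.*

## 8. Lower Bounds

### 8.1. Complexity

**Theorem 8.1.** *Solvability with finite lookahead is 3ExpTime-complete for DVPAs, and solvability with constant lookahead is 3ExpTime-hard. Both lower bounds hold for safety conditions.*

*Proof.* We reduce from acceptance by an alternating Turing machine in space $2^{2^n}$, with $n$ polynomial in the input length [4]. Assume that all computations halt and that each non-halting configuration has two successors, numbered $0$ and $1$. As in [9], Player I writes configurations and repeats them while waiting, and Player O uses her lookahead to point out errors.

*The encoding.* Player I writes with calls only.

- An *item* consists of $n$ address letters $(x,x')\in\{0,1\}^2$ and a closing letter $(y,y')\in\{0,1\}^2$.
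- A *cell* consists of $2^n$ items and a closing letter $(s,s')$. Here $s,s'$ are tape symbols, possibly carrying the machine's state.
- A *row* consists of a header from $\{0,1,\mathrm{idle}\}$ and $2^{2^n}$ cells.

In a correct encoding, the $x$-bits of an item give its number in its cell, and the $y$-bits of a cell give its number in its row. The least significant bit comes first. The $x'$-bits and $y'$-bits give the cyclic successors of these numbers. The $s$-symbols of a row form a configuration. The $s'$-symbols form the successor named by the header, or the same configuration if the row is idle.

The finite control checks the initial values and that the primed components are computed correctly from the unprimed ones. It also checks that a cell ends exactly after an item numbered $1\cdots1$, and likewise for rows. Player O outputs a bit at the first header and at every header following a non-idle row. If the configuration is existential, the first non-idle header from there on must equal this bit. We call all these requirements *local*. Three requirements remain:

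- **(E1)** $x'$ in an item equals $x$ at the same index in the next item.
- **(E2)** $y'$ of an item equals $y$ of the item with the same number in the next cell.
- **(E3)** $s'$ of a cell equals $s$ of the cell with the same number in the next row.

*Objections.* Player O may object once, naming one of (E1)–(E3). She marks a letter of the relevant kind, and then a second one in the next item, cell or row respectively. For (E1) the indices must agree. The primed value of the first letter must differ from the unprimed value of the second. If she fails to meet these conditions, she loses. For (E1) she otherwise wins.

For (E2) and (E3), the automaton ignores further calls. Player I may then refute the objection in one uninterrupted sequence of returns, in which he flags letters as he pops them.

- For (E2), he flags an address letter of the upper marked item. He succeeds if the lower marked item has a different $x$-bit at that index.
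- For (E3), he flags the closing letter of one item in each marked cell, and their $y$-bits must differ. At the first flag, Player O names an index. He succeeds if the two items have the same $x$-bit at that index.

Before the second mark, a return or a local violation makes Player O win. Player I wins by a successful refutation, by an ill-formed objection, or by completing a rejecting row before the first mark. All other plays are won by Player O. This is a safety condition recognized by a DVPA of polynomial size.

*If the machine accepts.* Let $D$ be the length of a correct row. With lookahead $2D$, Player O proposes accepting successors. No rejecting row is completed before Player I's first mistake, meaning the first detected local violation or failure of (E1)–(E3).

If this mistake is local, she wins. Otherwise she sees it while at the letter it should have matched, and marks both letters. In case (E2), the marked items have the same number, so no refutation exists. In case (E3), the marked cells have the same number. Flagged items with different $y$-bits then have different numbers. She sees the second flag from the first, and names an index at which these numbers differ.

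*If the machine rejects.* Fix any continuous strategy. Player I plays correctly, idles until Player O's bits are determined, and chooses rejecting successors at universal configurations. He reaches a rejecting row and idles afterwards.

If she objects, he waits until her marks are determined. A well-formed objection must concern two items, or two cells, with different numbers. In case (E2) he flags a differing address bit. In case (E3) he flags two items with the same number and different $y$-bits. Either refutation succeeds.

The upper bound is Corollary 6.5. ∎

### 8.2. Degrees between constant and linear

A specification has *degree* $g$ if it is solvable with lookahead $O(g)$ but not with lookahead $o(g)$.

**Theorem 8.2.** *There are DVPA specifications of degree $n^{1/k}$ for every $k\ge1$, and of degree $\log n$. There is also one that is solvable with every unbounded lookahead, but not with constant lookahead.*

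*Proof.* We use the tests of Example 3.1. Player O wins whenever Player I leaves the prescribed format.

*Degree $n^{1/k}$.* Let $X_0=\{\varepsilon\}$. Let $X_{j+1}$ consist of the words
$$a x_1\,a x_2\cdots a x_h\ ?\,r^h\,b\qquad(h\ge1,\ x_1,\dots,x_h\in X_j).$$
Player I wins if the input has a prefix in $X_k$ in which Player O fails every test. A DVPA checks this by keeping $j$ in its state and flagging the first of the $h$ calls.

If all tests have size $h$, the word has length at most $4kh^k$. For $g=o(n^{1/k})$, choose $h$ with $g(4kh^k)\le h$. Then Player I can make Player O fail every test.

Now let $g(i)=\lceil2^k i^{1/k}\rceil$, and let Player O pass every test she can. Suppose Player I wins. Then each test at index $i$ has size at least $g(i)$. By induction on $j$, a constituent $ax$ with $x\in X_j$ that starts at or after position $t$ has length at least $g(t)^j$.

Let $t_l$ be the position after $ax_l$ in the outermost word. Then $t_1\ge1$ and $t_{l+1}\ge t_l+g(t_l)^{k-1}$. Since $(l+1)^k-l^k\le(2^kl)^{k-1}$, induction gives $t_l\ge l^k$. The outermost test has size $h$ and index $t_h$. But $g(t_h)\ge2^kh>h$, a contradiction.

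*Degree $\log n$.* Player I writes a binary tree according to
$$T\ ::=\ \diamond\,\square^*\,\#\ \mid\ a\,T\,r\,a\,T\,r,$$
where $\diamond,\square,\#$ are internal. At each $\diamond$, Player O may challenge the leaf. In that case Player I must replace $\#$ by a test that empties the stack, and this test decides the play. He also wins if he completes the tree unchallenged.

For $g=o(\log n)$, choose $h$ with $g((2h+8)2^h)\le h$. Player I writes the complete tree of depth $h$. At each leaf he waits $h$ letters, which reveals whether it is challenged. The play is decided within $(2h+8)2^h$ letters, and he wins.

For $g(i)=\lceil2\log_2(i+2)\rceil$, Player O challenges the first leaf whose depth is less than $g(i)$, where $i$ is its index. She then passes the test. If she never challenges, the $l$-th leaf has depth at least $2\log_2(l+1)$. The sum of $2^{-\mathrm{depth}}$ over the leaves is then at most $\sum_{l\ge1}(l+1)^{-2}<1$. For a completed tree this sum equals $1$, so Player I cannot complete it.

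*Arbitrarily slow growth.* Player I plays $\square$ and $a$. Each $a$ needs a permission, given by Player O at some $\square$ since the previous $a$. She loses if he waits forever without receiving one. When the stack is non-empty, he may play a test that empties it and decides the play. All other plays are won by her.

With unbounded $g$, she gives permission at index $i$ once $g(i)$ is at least the height plus two. She then passes any test. Against constant lookahead $d$, Player I collects $d+1$ permissions and makes her fail. ∎

### 8.3. Higher-order stacks

Control of the stack by the input does not by itself ensure decidability. Consider deterministic pushdown automata of order 3 in which the input letter prescribes the operation. Here $\mathrm{push}_1$ and $\mathrm{pop}_1$ add and remove a symbol. For $j=2,3$, the operations $\mathrm{push}_j$ and $\mathrm{pop}_j$ duplicate and remove the topmost stack of order $j-1$. Without lookahead, parity games on such automata are decidable [3].

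**Proposition 8.3.** *For these automata with safety acceptance, solvability with finite lookahead is undecidable.*

*Proof.* Take a deterministic Turing machine that either halts or uses unbounded space. Halting is undecidable for such machines.

Player I first pushes $n$ symbols, for an $n$ of his choice. He repeats $\mathrm{push}_1,\mathrm{push}_2,\mathrm{pop}_1,\mathrm{pop}_1$ until these symbols are gone from the topmost stack. This leaves $n$ stacks beneath it, each topped by a fresh symbol. Player O may mark one of the fresh symbols as it is pushed.

Player I then repeats $\mathrm{push}_3,\mathrm{pop}_2^{\,n},\mathrm{pop}_3$. In each sweep his letters spell a configuration of length $n$. The automaton checks the format, the initial configuration, and that the head stays within the $n$ cells. At the marked cell it also checks that consecutive configurations are compatible. Player I wins if he reaches a halting configuration with all checks passed.

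If the machine halts, he wins by playing its computation. Otherwise, once $n$ is fixed, he must make a mistake within a number of letters bounded in terms of $n$. Player O waits for the first mistake and marks the cell concerned, if there is one. This strategy is continuous and winning. ∎

## 9. Conclusion

For visibly pushdown specifications driven by the input, both continuous solvability and solvability with constant lookahead are decidable. Linear lookahead always suffices, and there are infinitely many degrees below it. This contrasts with the regular case, where constant lookahead is enough, and with output-controlled stacks, where no elementary bound exists.

Three questions remain. The complexity of solvability with constant lookahead lies between 3ExpTime and 4ExpTime. We do not know whether constant lookahead and the degrees of Theorem 8.2 exhaust all possibilities, or whether the degree of a specification can be computed. Finally, input-driven automata of order 2 are covered by neither Theorem 6.4 nor Proposition 8.3.
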